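\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{predl}{Proposition}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}(N,\mathbb C)}
\newcommand{\mC}{\mathbb C}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent\underline{\em Proof:}\quad}
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{Flat quantization and quantum integrability\\ of the trigonometric tops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krasnov and Zotov attached a classical Sklyanin bracket and a relativistic ${\rm GL}_N$ top to each unitary solution of the associative Yang-Baxter equation. We quantize their construction. For any such solution the exchange relations define a Koszul algebra with the Hilbert series of a polynomial ring, provided the Planck constant is non-resonant. For the trigonometric $R$-matrix of an arbitrary associative Belavin-Drinfeld structure no condition is needed. At every $q\in\mC^*$ the algebra has a Poincar\'e-Birkhoff-Witt basis, is a noetherian Artin-Schelter regular domain, and contains $N(N+1)/2$ algebraically independent commuting integrals. If $q$ is not a root of unity, this number is maximal and the quantum determinant generates the centre.
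\end{abstract}

\tableofcontents

\section{Introduction}

The relativistic ${\rm GL}_N$ top \cite{LOZ1} is an Euler-Arnold system $\dot S=[S,J(S)]$ on $\Mat$ with Hamiltonian $\tr S$ and Lax matrix
\begin{equation}\label{lax}
L^\eta(z)=\tr_2\big(R^\eta_{12}(z)S_2\big)=z^{-1}S+L^{(0)}+O(z)\,.
\end{equation}
We take $R$ to be a solution of the associative Yang-Baxter equation (AYBE) \cite{FK,Pol}
\begin{equation}\label{aybe}
R^\hbar_{12}(z_{12})R^\eta_{23}(z_{23})=R^\eta_{13}(z_{13})R^{\hbar-\eta}_{12}(z_{12})+R^{\eta-\hbar}_{23}(z_{23})R^\hbar_{13}(z_{13})\,,\qquad z_{ij}=z_i-z_j\,,
\end{equation}
which is skew-symmetric and unitary with a scalar function $f$:
\begin{equation}\label{skew}
R^\hbar_{12}(z)=-R^{-\hbar}_{21}(-z)\,,\qquad R^\hbar_{12}(z)R^\hbar_{21}(-z)=f^\hbar(z)\,.
\end{equation}
We assume that $R$ is meromorphic on $\mC^2$, with poles only at $\hbar\in\Sigma$ or $z\in\Sigma'$, where $\Sigma=-\Sigma$ and $\Sigma'=-\Sigma'$ are closed discrete sets. The poles at $\hbar=0$ and $z=0$ are simple, with residues $1$ and the permutation $P_{12}$:
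\begin{equation}\label{exp}
R^\hbar_{12}(z)=\hbar^{-1}+r_{12}(z)+O(\hbar)\,,\qquad
R^\hbar_{12}(z)=z^{-1}P_{12}+R^{\hbar,(0)}_{12}+O(z)\,.
\end{equation}
Let $r^{(0)}$ be the constant term of $r(z)$. Krasnov and Zotov \cite[Proposition 3.1]{KZ} proved that the quadratic $r$-matrix structure for (\ref{lax}) is equivalent to the Sklyanin type bracket
\begin{equation}\label{br}
\{S_1,S_2\}=[S_1S_2,r^{(0)}_{12}]+[L^{(0)}_1S_2,P_{12}]\,.
\end{equation}
They obtained in this way a bracket and a top for each trigonometric $R$-matrix in the list of Schedler and Polishchuk \cite{Sch,Pol2}.

Our subject is the quantum version of their result. Let $\cA^{\hbar,\eta}$ be the algebra with generators $S_{ij}$ and relations
\begin{equation}\label{rll}
R^\hbar_{12}(z-w)L^\eta_1(z)L^\eta_2(w)=L^\eta_2(w)L^\eta_1(z)R^\hbar_{12}(z-w)\qquad\hbox{for all }z,w\,.
\end{equation}
For $\eta\in\Sigma$ the Lax matrix is understood as a limit, see Section \ref{s21}. The main question is whether this algebra has the size of the polynomial ring in $N^2$ variables, so that it really quantizes (\ref{br}).

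Put $U(\hbar)=f^\hbar(z_0)$ for a fixed $z_0\notin\Sigma'$. We will see that $z_0$ affects only an additive constant. Call $\hbar$ {\em non-resonant} if
\begin{equation}\label{nonres}
k\hbar\notin\Sigma\quad(k\ge1)\,,\qquad U(k\hbar)\ne U(\hbar)\quad(k\ge2)\,,\qquad U'(\hbar)\ne0\,,
\end{equation}
where $k$ runs over integers.

\begin{theor}\label{th1}
Let $R$ be any solution of (\ref{aybe})--(\ref{exp}).

(a) If $\hbar,\eta,\eta\pm\hbar\notin\Sigma$, then (\ref{rll}) is equivalent to $Q_{12}=0$, where
\begin{equation}\label{Q}
Q_{12}=R^{\hbar,(0)}_{12}S_1S_2-S_2S_1R^{\hbar,(0)}_{12}+P_{12}\big(L^{(0)}_1S_2-S_1L^{(0)}_2\big)\,.
\end{equation}

(b) For every $\eta$ and every non-resonant $\hbar$, the algebra $\cA^{\hbar,\eta}$ is Koszul with Hilbert series $(1-t)^{-N^2}$. For $\eta\notin\Sigma$ the family is flat at $\hbar=0$ and has the semiclassical limit (\ref{br}).
\end{theor}

In the rational case $\Sigma=\{0\}$, $U=\hbar^{-2}+{\rm const}$, every $\hbar\ne0$ is non-resonant. This case includes the 11-vertex $R$-matrix and its higher rank version \cite{LOZ1,AZ}. In the trigonometric case (\ref{nonres}) says that $q=e^\hbar$ is not a root of unity, and here we can remove the condition and say much more.

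\begin{theor}\label{th2}
Let $N\ge2$ and let $R$ be the trigonometric $R$-matrix of any associative Belavin-Drinfeld structure. Let $\eta\in\mC$ and $q\in\mC^*$ be arbitrary. Denote by $\cA_q$ the algebra (\ref{rll}), with $R^\hbar$ in the normalization (\ref{R}), which is regular in $q$.

(a) The ordered monomials in the $N^2$ generators $T_\gamma$ of Proposition \ref{pX} form a basis of $\cA_q$. The algebra is a Koszul, Artin-Schelter regular noetherian domain of global dimension $N^2$. Up to isomorphism it is independent of $\eta$.

(b) The coefficients $H_{k,j}$, $0\le j<k\le N$, of the fused transfer matrices (\ref{tk}) commute and are algebraically independent. For $\eta\notin\Sigma$ the Hamiltonian is $\tr S=(1-e^\eta)H_{1,0}$. The coefficients $H_{N,j}$ of the quantum determinant are central.

(c) If $q$ is not a root of unity, the centre is $\mC[H_{N,0},\dots,H_{N,N-1}]$, and no commutative subalgebra of $\cA_q$ contains more than $N(N+1)/2$ algebraically independent elements.
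\end{theor}

Algebras of this kind originate in Sklyanin's work \cite{Skl}. The relation $Q_{12}=0$ was derived in \cite{LOZ1} as a necessary condition for (\ref{rll}). For the elliptic $R$-matrix, relations without spectral parameters equivalent to (\ref{rll}) are given in \cite{LOZ2}. The elliptic algebras belong to the Feigin-Odesskii family, for which Chirvasitu, Kanda and Smith \cite{CKS} obtained the Hilbert series and the Koszul property at non-torsion parameters. We claim nothing new in that case, and we borrow from \cite{CKS} the use of products of $R$-matrices to bound dimensions.

Particular trigonometric degenerations were studied in \cite{GZ,AHZ,Sm}. For the empty Belavin-Drinfeld triple the relations are a multiparameter form of those of $U_q({\rm gl}_N)$ \cite{RTF}, whose monomial basis is well known. Matviichuk, Pym and Schedler \cite{MPS} construct regular algebras as filtered deformations of skew polynomial rings whose exponent matrix is generic of corank one. Our algebras are also filtered deformations of skew polynomial rings, but their exponent matrix has corank $N$.

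We do not determine the centre at roots of unity. Outside the trigonometric case we do not treat resonant $\hbar$, noetherianity or integrability.

Section \ref{s2} describes the spaces of Lax matrices. Section \ref{s3} contains the proofs of Theorems \ref{th1} and \ref{th2}(a). The commuting integrals and the centre are the subject of Section \ref{s4}.

\section{$R$-matrices and Lax matrices}\label{s2}

\subsection{General solutions of AYBE}\label{s21}

In this subsection $R_{ij}$ has the argument $z_{ij}$. Exchanging the labels $1\leftrightarrow2$, or $1\leftrightarrow3$, in (\ref{aybe}) and using skew-symmetry, we get
\begin{align}
R^\alpha_{12}R^\beta_{13}&=R^\beta_{23}R^{\alpha+\beta}_{12}+R^{\alpha+\beta}_{13}R^\alpha_{32}\,,\label{ay1}\\
R^\eta_{23}R^\hbar_{12}&=R^{\hbar-\eta}_{12}R^\eta_{13}+R^\hbar_{13}R^{\eta-\hbar}_{23}\,.\label{ay2}
\end{align}
By (\ref{skew}), $f^\hbar=-R^\hbar_{12}R^{-\hbar}_{12}$. Hence $U$ is even, is holomorphic outside $\Sigma$, and equals $\hbar^{-2}+O(1)$ near zero.

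For $\eta\notin\Sigma$ define the space of matrix functions of $z$
$$
\cL^\eta_y=\big\{\tr_2\big(R^\eta_{12}(z-y)S_2\big):\ S\in\Mat\big\}\,,\qquad \cL^\eta=\cL^\eta_0\,.
$$
An element of $\cL^\eta_y$ is determined by its residue $S$ at $z=y$. Multiply (\ref{ay1}) by $S_2S'_3$ and take $\tr_{2,3}$. For generic parameters this gives
\begin{equation}\label{prod}
\cL^\alpha_y\cdot\cL^\beta_{y'}\subset\cL^{\alpha+\beta}_y+\cL^{\alpha+\beta}_{y'}\,.
\end{equation}

The spaces $\cL^\eta$ extend to a holomorphic vector bundle of rank $N^2$ over $\mC$. Indeed, near $\eta_0\in\Sigma$ multiply a meromorphic basis by a power of $\eta-\eta_0$ to make it holomorphic. If its elements are dependent at $\eta_0$, replace one of them by a vanishing combination divided by $\eta-\eta_0$. This lowers the order of vanishing of a fixed nonzero determinant formed from values of their matrix elements, so the process stops. The span of the resulting basis at $\eta_0$ is $\cL^{\eta_0}$.

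For every $\eta$, the generators of $\cA^{\hbar,\eta}$ are now the linear coordinates on $\cL^\eta$, and $L^\eta(z)$ is the general element of this space. Coordinates are computed from finitely many values of a function. So a holomorphic family of functions which lies in $\cL^\eta$ for generic parameters does so for all parameters, with holomorphic coordinates. The same is true for tensor products of these spaces.

\subsection{Trigonometric solutions}

Indices are integers, and the matrix unit $E_{ab}$ depends on their residues modulo $N$. We write $\e(\cdot)$ for the indicator of a condition. Let $\Phi=\mZ^2/\mZ(N,N)$. For $\gamma=(a,b)\in\Phi$ put
$$
h(\gamma)=b-a\,,\quad \bar\gamma=(b,a)\,,\quad \gamma^+=(a,b+N)\,,\quad E_\gamma=E_{ab}\,,\quad e_\gamma(u)=u^{h(\gamma)}E_{\gamma}\,.
$$
We call $h(\gamma)$ the height, and the $N$ elements of height one the edges.

An associative Belavin-Drinfeld structure, with the first cyclic order numbered as $a\mapsto a+1$, consists of a transitive cyclic permutation $C$ of $\mZ/N$ and a proper subset $\Gamma_1$ of the edges such that $C(a+1)\equiv C(a)+1$ whenever $(a,a+1)\in\Gamma_1$. Put
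$$
\tau(a,b)=(C(a),C(a)+b-a)\,,\qquad\Gamma_2=\tau\Gamma_1\,.
$$
Let $P_i$ be the set of $(a,b)$ with $a<b$ such that all edges between $a$ and $b$ lie in $\Gamma_i$. Then $\tau:P_1\to P_2$ is a bijection. Since $C$ is transitive and $\Gamma_1$ is proper, its iterates on any element are defined only finitely many times. Define $\nu(a,c)\in\{0,\dots,N-1\}$ by $a\equiv C^{\nu(a,c)}(c)$, and set
\begin{equation}\label{R}
\begin{aligned}
\cR(u)={}&\sum_{a,c=1}^Nq^{\nu(a,c)}E_{aa}\otimes E_{cc}+\frac{q^N-1}{u^N-1}\sum_{a,m=1}^Nu^mE_{a,a+m}\otimes E_{a+m,a}\\
&+(q^N-1)\sum_{n\ge1,\ \alpha}\Big(q^{-n}u^{-h(\alpha)}E_{\bar\alpha}\otimes E_{\tau^n\alpha}-q^nu^{h(\alpha)}E_{\tau^n\alpha}\otimes E_{\bar\alpha}\Big)\,.
\end{aligned}
\end{equation}
The last sum is over $\alpha\in P_1$ for which $\tau^n\alpha$ is defined.

By \cite[Theorem 0.1(i)]{Pol2}, the function $R^\hbar(z)=N\cR(e^z)/(q^N-1)$ with $q=e^\hbar$ satisfies (\ref{aybe}) and (\ref{skew}), and
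\begin{gather}
\cR_{12}(u/v)\cR_{13}(u)\cR_{23}(v)=\cR_{23}(v)\cR_{13}(u)\cR_{12}(u/v)\,,\label{ybe}\\
\cR_{12}(u)\cR_{21}(u^{-1})=q^N-\frac{(q^N-1)^2u^N}{(u^N-1)^2}\,.\label{unit}
\end{gather}
This is the general trigonometric $R$-matrix used in \cite{KZ}. It has the expansions (\ref{exp}), with $\Sigma=\Sigma'=\frac{2\pi i}N\mZ$ and $U=\frac{N^2}4\sinh^{-2}(N\hbar/2)+{\rm const}$.

The next statement is a coordinate form of the gluing conditions at the node of a rational curve which underlie these solutions, cf.\ \cite{Pol2}.

\begin{predl}\label{pX}
Put $u=e^z$ and $\kappa=-e^\eta$, and write
$$
X(u)=N^{-1}(u^N-1)L^\eta(z)=\sum_{\gamma\in\Phi}X_\gamma\, e_\gamma(u)\,.
$$
For every $\eta$, the coefficients $T_\gamma=X_\gamma$ with $0\le h(\gamma)<N$ are linear coordinates on $\cL^\eta$. The others are given by
\begin{equation}\label{glue}
X_{(\tau\gamma)^+}=\kappa X_\gamma\qquad\hbox{if }\ \gamma\in P_1,\ \hbox{ or }\ \bar\gamma\in P_1,\ \hbox{ or }\ h(\gamma)=0\,,
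\end{equation}
and those not determined by (\ref{glue}) vanish.
\end{predl}

\pf Let $\eta\notin\Sigma$. Put
$$
d_a=\frac{\sum_ce^{\nu(a,c)\eta}S_{cc}}{e^{N\eta}-1}\,,\qquad
p_\alpha=\sum_{n\ge1}e^{-n\eta}S_{\overline{\tau^n\alpha}}\,,\qquad
r_\beta=\sum_{n\ge1}e^{n\eta}S_{\tau^{-n}\beta}\,,
$$
so that $p_\alpha=0$ outside $P_1$ and $r_\beta=0$ outside $P_2$. From (\ref{lax}) and (\ref{R}),
$$
X(u)=\sum_a\big(u^N(S_{aa}+d_a)-d_a\big)E_{aa}+\sum_{0<h(\gamma)<N}S_\gamma e_\gamma+(u^N-1)\Big(\sum_{\alpha\in P_1} p_\alpha e_{\bar\alpha}-\sum_{\beta\in P_2} r_\beta e_\beta\Big)\,.
$$
Since $\Gamma_i$ is proper, $\gamma$ and $\bar\gamma^+$ never both lie in $P_i$. Therefore, for $\alpha\in P_1$ and $\beta\in P_2$,
$$
X_\alpha=S_\alpha+r_\alpha\,,\quad X_{\beta^+}=-r_\beta\,,\quad X_{\bar\alpha}=-p_\alpha\,,\quad X_{\bar\beta^+}=S_{\bar\beta}+p_\beta\,.
$$
Now (\ref{glue}) amounts to the recursions
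$$
r_{\tau\alpha}=e^\eta(S_\alpha+r_\alpha)\,,\qquad S_{\overline{\tau\alpha}}+p_{\tau\alpha}=e^\eta p_\alpha\,,\qquad S_{C(a)C(a)}+d_{C(a)}=e^\eta d_a\,,
$$
which follow from the definitions. Thus the $N^2$ numbers $T_\gamma$ determine $X(u)$, and hence $S=X(1)$. The basis dual to the $T_\gamma$ is holomorphic and linearly independent for all $\eta$, so the description extends to $\eta\in\Sigma$. \epf

\section{Quantum Sklyanin algebras}\label{s3}

\subsection{The case of an arbitrary solution of AYBE}

\begin{predl}\label{pF}
Let $\hbar,\hbar'\notin\Sigma$ and $\hbar+\eta_1=\hbar'+\eta_2$. For $L\in\cL^{\eta_1}$ and $L'\in\cL^{\eta_2}$ the function
$$
F(z,w)=R^\hbar_{12}(z-w)L_1(z)L'_2(w)-L_2(w)L'_1(z)R^{\hbar'}_{12}(z-w)
$$
belongs to $\cL^{\eta_1+\hbar}\otimes\cL^{\eta_2-\hbar}$.
\end{predl}

\pf We may assume that the parameters are generic. Fix a generic $w$. As a function of $z$, the matrix $R^\hbar_{12}(z-w)$ lies in $\cL^\hbar_w\otimes\Mat$. By (\ref{prod}),
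$$
F(\cdot,w)\in\big(\cL_0^{\eta_1+\hbar}+\cL_w^{\eta_1+\hbar}\big)\otimes\Mat\,.
$$
The residue at $z=w$ is $P_{12}L_1(w)L'_2(w)-L_2(w)L'_1(w)P_{12}=0$, so the component in $\cL_w^{\eta_1+\hbar}$ vanishes. In the variable $w$ we use $R^\hbar_{12}(z-w)=-R^{-\hbar}_{21}(w-z)$ and $\eta_2-\hbar=\eta_1-\hbar'$. The same argument gives $F(z,\cdot)\in\Mat\otimes\cL^{\eta_2-\hbar}$. \epf

\noindent{\bf Proof of Theorem \ref{th1}(a).} Work in the free algebra on the $S_{ij}$. The coefficient of each quadratic word in the difference of the two sides of (\ref{rll}) is a function $F$ as above, with $\hbar'=\hbar$ and $\eta_1=\eta_2=\eta$. It is therefore determined by ${\rm Res}_{w=0}{\rm Res}_{z=0}$. The first residue of the difference is
$$
R^\hbar_{12}(-w)S_1L^\eta_2(w)-L^\eta_2(w)S_1R^\hbar_{12}(-w)\,,
$$
and the second is $Q_{12}$. Hence the difference equals
$$
\tr_{3,4}\big(R^{\eta+\hbar}_{13}(z)R^{\eta-\hbar}_{24}(w)Q_{34}\big)\,,
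$$
which vanishes identically if and only if $Q=0$. \epf

To count dimensions we turn Proposition \ref{pF} into an action of braids. For $a,b\in\mC^n$ put
$$
M(a)=\cL^{a_1-b_1}\otimes\dots\otimes\cL^{a_n-b_n}\,.
$$
This is a space of functions of $z_1,\dots,z_n$ with values in $\Mat^{\otimes n}$. Let $s_i$ be the transposition of $i$ and $i+1$, and let $F^{s_i}=P_{i,i+1}F(\dots,z_{i+1},z_i,\dots)P_{i,i+1}$. Proposition \ref{pF} gives maps
\begin{equation}\label{D}
D_i:M(a)\to M(s_ia)\,,\qquad
D_iF=R^{a_{i+1}-a_i}_{i,i+1}(z_{i,i+1})\,F-F^{s_i}R^{b_{i+1}-b_i}_{i,i+1}(z_{i,i+1})\,.
\end{equation}

\begin{predl}\label{pD}
Let $b_i=i\hbar$. Then
$$
D_i^2=U(\hbar)-U(a_{i+1}-a_i)\,,\qquad D_iD_{i+1}D_i=D_{i+1}D_iD_{i+1}\,,\qquad D_iD_j=D_jD_i\quad(|i-j|>1)\,.
$$
\end{predl}

\pf First let $b$ be arbitrary. On meromorphic functions $F(z,a,b)$ define
$$
\mathsf A_{ij}F=R^{a_i-a_j}_{ij}(z_{ij})\,F|_{a_i\leftrightarrow a_j}\,,\qquad
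\mathsf B_{ij}F=F|_{b_i\leftrightarrow b_j}\,R^{b_j-b_i}_{ij}(z_{ij})\,.
$$
Let $\mathsf K_{ij}$ exchange $i$ and $j$ in the matrix factors and in all of $z,a,b$. The operators $\mathsf A$ commute with the operators $\mathsf B$, and conjugation by $\mathsf K$ permutes their indices. By (\ref{skew}), (\ref{aybe}) and (\ref{ay2}), each of the families $x=\mathsf A,\mathsf B$ satisfies
\begin{equation}\label{fk}
x_{ji}=-x_{ij}\,,\qquad x_{ij}x_{jk}+x_{jk}x_{ki}+x_{ki}x_{ij}=0\,.
\end{equation}

Put $\mathsf Y_{ij}=\mathsf B_{ij}\mathsf K_{ij}$ and $D_{ij}=\mathsf A_{ij}-\mathsf Y_{ij}$. The operator $D_{ij}$ exchanges $a_i,a_j$ and leaves $b$ fixed, and $D_{i,i+1}$ is (\ref{D}). We claim that $D$ satisfies (\ref{fk}). This is the mechanism of the coproduct on the Fomin-Kirillov algebra \cite{FP}. Indeed, the cyclic sum of $\mathsf Y_{12}\mathsf Y_{23}$ equals
$$
-(\mathsf B_{21}\mathsf B_{13}+\mathsf B_{13}\mathsf B_{32}+\mathsf B_{32}\mathsf B_{21})\,\mathsf K_{12}\mathsf K_{23}=0\,,
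$$
and the mixed terms cancel because $\mathsf Y_{12}\mathsf A_{23}=-\mathsf A_{31}\mathsf Y_{12}$.

Since $\mathsf Y_{12}\mathsf A_{12}=-\mathsf A_{12}\mathsf Y_{12}$, unitarity gives
$$
D_{12}^2=\mathsf A_{12}^2-\mathsf B_{12}^2=f^{b_1-b_2}(z_{12})-f^{a_1-a_2}(z_{12})\,.
$$
Multiplication by this function preserves the finite-dimensional space $M(a)$. It has an eigenvector there, so the function does not depend on $z$. It thus equals $U(b_1-b_2)-U(a_1-a_2)$.

Finally, (\ref{fk}) gives $D_{23}D_{12}=D_{12}D_{13}+D_{13}D_{23}$. Multiplying by $D_{12}$ on the left and, separately, by $D_{23}$ on the right, we find
$$
D_{12}D_{23}D_{12}-D_{23}D_{12}D_{23}=D_{12}^2D_{13}-D_{13}D_{23}^2=\big(U(b_1-b_2)-U(b_2-b_3)\big)D_{13}\,.
$$
This vanishes for $b_i=i\hbar$. Operators with disjoint indices clearly commute. \epf

From now on $b_i=i\hbar$ and $a^0_i=\eta+i\hbar$. Then $M(a^0)=(\cL^\eta)^{\otimes n}$ is dual to the degree $n$ part of the free algebra. By (\ref{D}), the annihilator of the relations (\ref{rll}) placed in positions $i,i+1$ is
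$$
\cK_i=\ker\big(D_i|_{M(a^0)}\big)\,.
$$
So the dual of the degree $n$ part of $\cA^{\hbar,\eta}$ is $\bigcap_i\cK_i$.

For $J\subset\{1,\dots,n-1\}$ let $w_J$ be the longest element of the group generated by the $s_j$ with $j\in J$. Let $D_J:M(w_Ja)\to M(a)$ be the product of the $D_j$ along a reduced word for $w_J$. By Proposition \ref{pD} it does not depend on the word.

\begin{predl}\label{pK}
Suppose that (\ref{nonres}) holds for $k\le n$. Then $M(a^0)$ has a basis such that each $\cK_j$ is spanned by a subset of it. Moreover, $\bigcap_{j\in J}\cK_j$ is the image of $D_J$ at $a=a^0$.
\end{predl}

The proof uses freeness of modules of maximal depth over a regular ring, as in \cite{KKK} and in the local theory of parabolic bundles \cite{IS}.

\medskip
\pf Let $\cO$ be the ring of germs of holomorphic functions of $a$ at $a^0$, and put $t_j=a_{j+1}-a_j-\hbar$. Let $M$ be the free $\cO$-module of germs of sections of $M(a)$, and let $I_J\subset M$ be the image of $D_J$. We write $I_j=I_{\{j\}}$.

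Each factor of $D_J$ exchanges two of the parameters, say $a_p$ and $a_{p'}$, and has square $U(\hbar)-U(a_p-a_{p'})$. By (\ref{nonres}) this is a unit if $|p-p'|\ge2$, and a unit times $t_j$ if $\{p,p'\}=\{j,j+1\}$. In particular $D_J$ is injective, $I_J$ is free, and $t_jM\subset I_j$.

The pair $a_j,a_{j+1}$ is exchanged once if $j\in J$, and never otherwise. For $j\in J$ choose the word so that $D_j$ acts last. Then $I_J\subset I_j$, with equality after localization at the prime $(t_j)$. At all other primes of height one $I_J$ agrees with $M$. A free module is the intersection of its localizations at primes of height one. Hence
$$
I_J=\bigcap_{j\in J}I_j\,.
$$

The ring $\tilde\cO=\cO[y_1,\dots,y_{n-1}]/(y_j^2-t_j)$ is regular local and is graded by $(\mZ/2)^{n-1}$. Put $y_J=\prod_{j\in J}y_j$ and
$$
\tilde M=\bigoplus_Jy_J^{-1}I_J\,.
$$
This is a graded $\tilde\cO$-module, because $I_J\subset I_{J\setminus j}$ and $t_jI_J\subset I_{J\cup j}$. It is free over $\cO$, so it has maximal depth. By the Auslander-Buchsbaum formula it is free over $\tilde\cO$. Choose a homogeneous basis $y_{J_\mu}^{-1}m_\mu$. Taking graded components, we see that $I_J$ has the basis
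$$
m_\mu\prod_{j\in J\setminus J_\mu}t_j\,.
$$
Thus the $m_\mu$ form a basis of $M$, and the image of $I_J$ in the fibre $M(a^0)$ is spanned by the $m_\mu$ with $J\subset J_\mu$.

It remains to identify the image of $I_j$ in the fibre with $\cK_j$. It is contained in $\cK_j$ because $D_j^2=0$ at $a^0$. Differentiate $D_j^2=({\rm unit})\cdot t_j$ at $a^0$, in a direction where $t_j$ varies and in any trivializations. We find that $D_jD_j'+D_j'D_j$ is a nonzero scalar. So every vector killed by $D_j$ lies in the image of $D_j$. \epf

\noindent{\bf Proof of Theorem \ref{th1}(b).} By Proposition \ref{pK}, the subspaces of relations generate a distributive lattice in each degree. This is Backelin's criterion for the Koszul property \cite[Chapter 2]{PP}.

Take $J=\{1,\dots,n-1\}$ and consider the set of $(\eta,\hbar)$ satisfying (\ref{nonres}) for $k\le n$. It is connected, since only a closed discrete set of $\hbar$ is excluded. On this set
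$$
\dim\cA^{\hbar,\eta}_n=\dim\bigcap_j\cK_j={\rm rank}\,D_J\,.
$$
The middle number is upper semicontinuous and the last is lower semicontinuous, so both are constant.

To compute the constant, fix $\eta\notin\Sigma$ and let $\hbar\to0$. If $a_i=\eta+p\hbar$ and $a_{i+1}=\eta+p'\hbar$, then by (\ref{exp})
$$
\hbar D_i\to\frac1{p'-p}-s_i\qquad\hbox{on }(\cL^\eta)^{\otimes n}\,.
$$
At $a^0$ the limit is $1-s_i$, so $\dim\bigcap\cK_j\le\dim{\rm Sym}^n\mC^{N^2}$ for small $\hbar$. In each factor of $D_J$ we have $p>p'$, and the limit acts on symmetric tensors by a nonzero scalar. So ${\rm rank}\,D_J\ge\dim{\rm Sym}^n\mC^{N^2}$ for small $\hbar$. This gives the Hilbert series.

At $\hbar=0$ the relation (\ref{rll}), multiplied by $\hbar$, says that the generators commute. The dimensions are therefore constant near $\hbar=0$, which is flatness. Substituting $R^{\hbar,(0)}=\hbar^{-1}+r^{(0)}+O(\hbar)$ and $[S_1,S_2]=\hbar\{S_1,S_2\}+O(\hbar^2)$ into $Q_{12}=0$ gives (\ref{br}). \epf

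\subsection{The case of trigonometric $R$-matrices}

Fix $\kappa\in\mC^*$ and put $\Bbbk=\mC[q,q^{-1}]$. Let $\cA$ be the $\Bbbk$-algebra with generators $T_\gamma$ and relations
\begin{equation}\label{rxx}
\cR_{12}(u/v)X_1(u)X_2(v)=X_2(v)X_1(u)\cR_{12}(u/v)\,,
\end{equation}
where $X(u)$ is as in Proposition \ref{pX}. The algebra $\cA_q$ is its specialization. Replacing $X(u)$ by $X(cu)$ preserves (\ref{rxx}), multiplies $X_\gamma$ by $c^{h(\gamma)}$, and changes $\kappa$ to $c^N\kappa$. This proves independence of $\eta$.

\paragraph{Weights.} For an edge $\beta$ let $d(\beta)$ be the largest $n\ge0$ for which $\tau^{-n}\beta$ is defined. Choose an $N$-periodic integer sequence $\lambda_a$ with
$$
\lambda_{a+1}-\lambda_a=Nd(a,a+1)-\sum_\beta d(\beta)\,,
$$
and put $\lambda(a,b)=\lambda_b-\lambda_a$. Since $d(\tau\beta)=d(\beta)+1$ for $\beta\in\Gamma_1$, we have
\begin{equation}\label{lam}
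\lambda(\tau\alpha)>\lambda(\alpha)\qquad(\alpha\in P_1)\,.
\end{equation}
Let $[a]\in\{1,\dots,N\}$ be the residue of $a$. Give the generator $T_\gamma$, where $\gamma=(a,b)$ has height $h$, the weight
$$
w=(w_1,w_2,w_3,w_4)=\big(\lambda(\gamma),\ \e(h>0),\ -[a]-[b],\ h(N-h)\big)\,.
$$
Weights of products add, and we compare them lexicographically. By (\ref{glue}) and (\ref{lam}), every $X_\gamma$ is a multiple of a generator with
\begin{equation}\label{drop}
w_1=\lambda(\gamma)\quad\hbox{if }0\le h(\gamma)\le N\,,\qquad w_1<\lambda(\gamma)\quad\hbox{otherwise.}
\end{equation}
If $h(\gamma)=N$, this generator has height zero.

\begin{predl}\label{pS}
Let $\gamma=(a,b)$ and $\gamma'=(c,d)$ have heights $0\le h\le h'<N$. Then
\begin{equation}\label{str}
q^{\nu(a,c)}T_\gamma T_{\gamma'}-q^{\nu(b,d)}T_{\gamma'}T_\gamma
\end{equation}
is a $\Bbbk$-linear combination of quadratic monomials of weight smaller than that of $T_\gamma T_{\gamma'}$.
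\end{predl}

\pf For $|u|>|v|$ the second sum in $\cR(u/v)$ expands as
$$
(q^N-1)\sum_{h(\mu)\ge0}e_{\bar\mu}(u)\otimes e_\mu(v)\,.
$$
The third sum is a combination of $e_{\bar\alpha}(u)\otimes e_{\tau^n\alpha}(v)$ and $e_{\tau^n\alpha}(u)\otimes e_{\bar\alpha}(v)$. Put $c_k=c+kN$ and $d_k=d+kN$. The coefficient of $e_\gamma(u)\otimes e_{\gamma'}(v)$ in (\ref{rxx}) shows that (\ref{str}) equals
\begin{equation}\label{rhs}
(q^N-1)\Big(\sum_{k\in\mZ}\big(\e(d_k\ge b)-\e(c_k\le a)\big)X_{c_kb}X_{ad_k}+Y\Big)\,.
\end{equation}
Here $Y$ comes from the third sum. It is a $\Bbbk$-linear combination of products $X_\mu X_{\mu'}$ with
$$
\lambda(\mu)+\lambda(\mu')=\lambda(\gamma)+\lambda(\gamma')+\lambda(\alpha)-\lambda(\tau^n\alpha)\,.
$$
By (\ref{lam}) and (\ref{drop}), these products have smaller $w_1$.

In the sum over $k$ put $r=c_k-a$ and $r'=d_k-b=r+h'-h$, so that $r'\ge r$. The coefficient is nonzero only if $r>0$ or $r'<0$, and then $rr'>0$. The heights of the two factors are $h-r$ and $h'+r$. Their sum is $h+h'$ and their product is $hh'-rr'<hh'$. So one of them is less than $h$ and the other is greater than $h'$. There are three cases.
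\begin{enumerate}
\item One of the new heights lies outside $[0,N]$. Then $w_1$ decreases, by (\ref{drop}).
\item Both lie in $[0,N]$, and one equals $0$ or $N$. Then $w_1$ is unchanged. Since $h>0$, the product $T_\gamma T_{\gamma'}$ has $w_2=2$, so $w_2$ decreases.
\item Both lie in $(0,N)$. Then $w_1,w_2,w_3$ are unchanged, and $w_4$ decreases by $2rr'$.
\end{enumerate}
In each case the weight decreases. \epf

\noindent{\bf Proof of Theorem \ref{th2}(a).} Order the generators in any way. By Proposition \ref{pS} and induction on the weight and the number of inversions, ordered monomials span $\cA$ over $\Bbbk$. A nontrivial linear relation between them would remain nontrivial at some $q$ which is not a root of unity. This contradicts Theorem \ref{th1}(b). So they form a $\Bbbk$-basis of $\cA$, and hence a basis of every $\cA_q$.

For a large integer $B$, the number $B^4+B^3w_1+B^2w_2+Bw_3+w_4$ is positive on generators and respects the strict inequalities of Proposition \ref{pS}. It defines a filtration of $\cA_q$ by finite-dimensional subspaces. The associated graded algebra is the skew polynomial ring with relations
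\begin{equation}\label{om}
T_\gamma T_{\gamma'}=q^{\omega(\gamma,\gamma')}T_{\gamma'}T_\gamma\,,\qquad
\omega(\gamma,\gamma')=\nu(b,d)-\nu(a,c)+N(\delta_{bd}-\delta_{ac})\,\e(h'<h)\,.
\end{equation}
Here the Kronecker symbols are taken modulo $N$, and for $h'<h$ we used $\nu(a,c)+\nu(c,a)=N(1-\delta_{ac})$.

A skew polynomial ring is a noetherian domain, and both properties lift from the associated graded algebra \cite[\S1.6]{MR}. The relations of Proposition \ref{pS} form a quadratic Gr\"obner basis, so $\cA_q$ is Koszul by Priddy's theorem \cite[Chapter 4]{PP}. Its quadratic dual then has Hilbert series $(1+t)^{N^2}$, so its global dimension is $N^2$.

Finally, ${\rm gr\,Ext}^i_{\cA_q}(\mC,\cA_q)$ is a subquotient of ${\rm Ext}^i_{{\rm gr}\cA_q}(\mC,{\rm gr}\cA_q)$ \cite{Bj}. The latter space is one-dimensional for $i=N^2$ and zero otherwise. The former is nonzero for $i=N^2$, the projective dimension of $\mC$. Together with polynomial growth, this is Artin-Schelter regularity. \epf

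\paragraph{Example: the 7-vertex $R$-matrix.} Let $N=2$, $\Gamma_1=\{(1,2)\}$ and $\kappa=1$. Put $K_a=T_{aa}$, $E=T_{12}$ and $F=T_{23}$. Then
$$
X(u)=\begin{pmatrix}K_1+u^2K_2&uE\\ uF+(u^{-1}+u^3)E&K_2+u^2K_1\end{pmatrix},
$$
and (\ref{rhs}) gives the six relations
$$
\begin{array}{ll}
K_1E=qEK_1\,,& FK_1=qK_1F-(q^2-q^{-2})EK_2\,,\\[1mm]
K_2E=q^{-1}EK_2\,,& FK_2=q^{-1}K_2F+(q^2-q^{-2})EK_1\,,\\[1mm]
{}[K_1,K_2]=(q-q^{-1})E^2\,,\quad& [E,F]=(q-q^{-1})(K_2^2-K_1^2)\,.
\end{array}
$$
Compare the degenerate Sklyanin algebra of \cite{GZ}.

\section{Quantum integrable tops}\label{s4}

Order the exponent vectors $m$ of ordered monomials by degree, then by $w$, and then lexicographically. Each nonzero element of $\cA_q$ has a leading exponent. By (\ref{om}), leading exponents add under multiplication. If $F,G$ have leading exponents $m,m'$, then the leading coefficients of $FG$ and $GF$ differ by the factor $q^{\omega(m,m')}$, where $\omega$ is extended bilinearly.

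\subsection{Fused transfer matrices}

We use the fusion procedure \cite{KRS}. To reach roots of unity it must be carried out over $\Bbbk$, without dividing by $q$-factorials.

Let $V$ be the free $\Bbbk$-module with basis $v_1,\dots,v_N$, and give $v_a$ the weight $\lambda_a$. By (\ref{lam}), the third sum in (\ref{R}) strictly lowers the weight in $V\otimes V$. Hence
\begin{equation}\label{Rq}
\cR(q^{-1})=\sum_{a=1}^N\sum_{m=1}^{N-1}\big(q^{\nu(a,a+m)}E_{aa}\otimes E_{a+m,a+m}-q^{N-m}E_{a,a+m}\otimes E_{a+m,a}\big)+\dots\,,
\end{equation}
where the omitted terms lower the weight, and all entries lie in $\Bbbk$. Let $\Lambda=\bigoplus_k\Lambda^k$ be the quotient of the tensor algebra of $V$ by the ideal generated by $\ker\cR(q^{-1})$. For $I=\{i_1<\dots<i_k\}\subset\{1,\dots,N\}$ put $v_I=v_{i_1}\cdots v_{i_k}$. Below, $q^*$ stands for an integer power of $q$.

\begin{predl}\label{pL}
The $v_I$ form a $\Bbbk$-basis of $\Lambda$. Modulo elements $v_{I'}$ of smaller weight, a word $v_{a_1}\cdots v_{a_k}$ equals $\pm q^*v_I$ if its indices are distinct and form the set $I$, and equals zero otherwise.
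\end{predl}

\pf For an integer $m\ne0$ we have $\cR(q^m)\to1+P/m$ as $q\to1$. Also $\cR_{12}(q^{-1})\cR_{21}(q)=0$ by (\ref{unit}). So $\cR(q^{-1})$ has rank $\binom N2$ over $\mC(q)$.

Let $G$ be the span of the $v_a\otimes v_c$ with $a<c$, and let $p$ be $\cR(q^{-1})$ followed by the coordinate projection onto $G$. By (\ref{Rq}), $p|_G$ is triangular with powers of $q$ on the diagonal, so it is invertible over $\Bbbk$. Comparing ranks, we get $\ker p=\ker\cR(q^{-1})$. Every $\xi\in V\otimes V$ therefore has the same image in $\Lambda^2$ as $(p|_G)^{-1}p\,\xi$. Modulo smaller weight this gives
$$
v_a^2=0\,,\qquad v_cv_a=-q^*v_av_c\quad(a<c)\,.
$$
The statement about words follows by induction, and the $v_I$ span $\Lambda$.

For independence, take the product of all $\cR_{ij}(q^{i-j})$, $1\le i<j\le k$, in the lexicographic order. By (\ref{ybe}) it can be rewritten with any chosen $\cR_{i,i+1}(q^{-1})$ at the right end. So it factors through $\Lambda^k\otimes\mC(q)$. At $q=1$ it acts on antisymmetric tensors by the nonzero scalar $\prod_{i<j}\big(1+\frac1{j-i}\big)$. Hence $\Lambda^k$ has rank at least $\binom Nk$. \epf

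By (\ref{rxx}) and the freeness of $\cA$ over $\Bbbk$, the product $X_1(u)X_2(qu)$ maps $\ker\cR(q^{-1})$ into $\ker\cR(q^{-1})\otimes\cA$. We can therefore define
\begin{equation}\label{tk}
t_k(u)=\tr_{\Lambda^k}\big(X_1(u)X_2(qu)\cdots X_k(q^{k-1}u)\big)\in\cA[u,u^{-1}]\,.
\end{equation}
Let $H_{k,j}$ be the coefficient of $u^{jN}$ in $t_k(u)$. The quantum determinant is $t_N(u)$. At $q=1$ the $t_k(u)$ are, up to sign, the coefficients of the characteristic polynomial of $X(u)$. By (\ref{glue}), $t_1(u)=(1+\kappa u^N)\sum_aT_{aa}$. Since $S=X(1)$, this gives $\tr S=(1-e^\eta)H_{1,0}$.

\begin{predl}\label{pH}
The elements $H_{k,j}$ commute. For $0\le j<k\le N$ the leading term of $H_{k,j}$ is
\begin{equation}\label{lead}
\pm q^*\prod_{s=1}^{k-j}T_{s,s+j}\ \prod_{s=1}^{j}T_{k-j+s,N+s}\,.
\end{equation}
The exponent vectors $m_{k,j}$ of these monomials are linearly independent.
\end{predl}

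\pf Take spaces $1,\dots,k$ with parameters $u_i=q^{i-1}u$, and spaces $1',\dots,l'$ with parameters $u'_j=q^{j-1}v$. Write $\cR_{ij'}=\cR_{ij'}(u_i/u'_j)$ and put
$$
\mathbf R=(\cR_{1l'}\cdots\cR_{kl'})\cdots(\cR_{11'}\cdots\cR_{k1'})
=(\cR_{1l'}\cdots\cR_{11'})\cdots(\cR_{kl'}\cdots\cR_{k1'})\,.
$$
By (\ref{ybe}), the first form preserves the relations of $\Lambda^k$ and the second preserves those of $\Lambda^l$. By (\ref{unit}), $\mathbf R$ is invertible over $\mC(q,u/v)$. So it induces an invertible operator on $\Lambda^k\otimes\Lambda^l$. Let $X^{(k)}(u)$ be the operator under the trace in (\ref{tk}). Repeated use of (\ref{rxx}) gives
\begin{equation}\label{fus}
\mathbf R\,X^{(k)}(u)X^{(l)}(v)=X^{(l)}(v)X^{(k)}(u)\,\mathbf R\,.
\end{equation}
Multiplying by $\mathbf R^{-1}$ and taking the trace, we get $[t_k(u),t_l(v)]=0$ over $\mC(q)$. Since $\cA$ is free over $\Bbbk$, this holds in $\cA$ and in every $\cA_q$.

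Next, $t_k(u)$ is the sum, over $I$ and $a_1,\dots,a_k$, of the products of matrix entries
$$
X(u)_{a_1i_1}\cdots X(q^{k-1}u)_{a_ki_k}\,,
$$
each multiplied by the coefficient of $v_I$ in $v_{a_1}\cdots v_{a_k}$. By Proposition \ref{pL} and (\ref{drop}), all resulting monomials have $w_1\le0$. Equality holds exactly when $(a_1,\dots,a_k)$ is a permutation of $I$ and all heights lie in $[0,N]$. Reordering the factors changes a monomial by a power of $q$ and by terms of smaller weight.

The terms of $H_{k,j}$ with $w_1=0$ are thus indexed by a set $I$ and a bijection $\pi$ of $I+N\mZ$ such that
$$
\pi(a+N)=\pi(a)+N\,,\qquad 0\le\pi(a)-a\le N\,,\qquad\sum_{a\in I}(\pi(a)-a)=jN\,.
$$
The corresponding term is $\pm q^*\prod_{a\in I}X_{a,\pi(a)}$.

If $j=0$, then $\pi$ is the identity, and $w_3$ is largest for $I=\{1,\dots,k\}$. This gives (\ref{lead}).

Let $0<j<k$. The largest value $w_2=k$ is attained when $0<\pi(a)-a<N$ for all $a$. For every $I$ this happens for the shift of $I+N\mZ$ by $j$ places. Among these terms $w_3$ again selects $I=\{1,\dots,k\}$. Suppose that $a<c$ and $\pi(a)>\pi(c)$. Exchange these two values periodically. The two new heights lie strictly between the old ones and have the same sum, so $w_4$ increases. The maximum is therefore attained only for an increasing $\pi$, which must be the shift by $j$ places. Its monomial is (\ref{lead}).

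The generator $T_{k-j,k}$ occurs in $m_{k,j}$, and it occurs in $m_{k',j'}$ only if $j'=j$ and $k'\ge k$. So the vectors $m_{k,j}$ are linearly independent. \epf

\subsection{The centre and the number of integrals}

By (\ref{lead}), $m_{N,j}$ is the exponent vector of $\prod_{a=1}^NT_{a,a+j}$.

\begin{predl}\label{pW}
The kernel of the skew form $\omega$ on $\mathbb Q^{N^2}$ is spanned by $m_{N,0},\dots,m_{N,N-1}$.
\end{predl}

\pf For a vector $m=(m_{\gamma'})$ and $0\le p\le N$ put
$$
\rho_a(p)=\sum_{\gamma'}\big(\nu(a,c)+N\delta_{ac}\,\e(h'<p)\big)m_{\gamma'}\,,\qquad
\chi_b(p)=\sum_{\gamma'}\big(\nu(b,d)+N\delta_{bd}\,\e(h'<p)\big)m_{\gamma'}\,,
$$
where $\gamma'=(c,d)$ has height $h'$. If $h'=h$, then $\delta_{ac}=\delta_{bd}$. So for $\gamma=(a,b)$ of height $h$, formula (\ref{om}) gives
\begin{equation}\label{rc}
\omega(\gamma,m)=\chi_b(h)-\rho_a(h)=\chi_b(h+1)-\rho_a(h+1)\,,\qquad \rho_a(h+1)-\rho_a(h)=Nm_\gamma\,.
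\end{equation}
If $m_\gamma$ depends only on the height, then $\rho_a(p)=\chi_b(p)$ for all $a,b$, and $m$ lies in the kernel.

Conversely, let $m$ lie in the kernel. By (\ref{rc}),
\begin{equation}\label{two}
\rho_a(p)=\chi_{a+p}(p)\quad(0\le p<N)\,,\qquad \rho_a(p)=\chi_{a+p-1}(p)\quad(0<p\le N)\,.
\end{equation}
Put $|m|=\sum m_{\gamma'}$. The identity $\nu(C(a),c)+N\delta_{C(a),c}=\nu(a,c)+1$ implies
\begin{equation}\label{ends}
\rho_{C(a)}(N)=\rho_a(0)+|m|\,,\qquad\chi_{C(a)}(N)=\chi_a(0)+|m|\,.
\end{equation}
As $\rho_a(0)=\chi_a(0)$, the first equality in (\ref{two}) also holds for $p=N$. Comparing the two equalities, we see that $\rho_a(p)$ is independent of $a$ for $0<p\le N$. By (\ref{ends}) the same is true for $p=0$. By (\ref{rc}), $m_\gamma$ depends only on the height. \epf

\noindent{\bf Proof of Theorem \ref{th2}(b).} The leading coefficients in (\ref{lead}) vanish for no $q\in\mC^*$. Distinct monomials in the commuting elements $H_{k,j}$ therefore have distinct leading exponents. This proves algebraic independence.

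For centrality, work over $\mC(q,u,v)$ and take $k=N$, $l=1$ in (\ref{fus}). Since $\Lambda^N$ has rank one, $\mathbf R$ becomes an invertible $N\times N$ matrix $g$, and
$$
g\,t_N(u)X(v)=X(v)\,t_N(u)\,g\,.
$$
The matrix (\ref{R}) commutes with $\Omega\otimes\Omega$, where $\Omega={\rm diag}(e^{2\pi ia/N})_{a=1}^N$. As $\Omega^{\otimes N}$ acts on $\Lambda^N$ by a scalar, $g$ commutes with $\Omega$ and so is diagonal. Thus
$$
g_a\,t_N(u)X(v)_{ab}=g_b\,X(v)_{ab}\,t_N(u)\,.
$$
By the proof of Proposition \ref{pH}, the leading exponent of $t_N(u)$ is one of the $m_{N,j}$ with $0<j<N$. It lies in the kernel of $\omega$. Since $X(v)_{ab}\ne0$, comparison of leading coefficients gives $g_a=g_b$. So $t_N(u)$ is central over $\mC(q)$, and by freeness it is central in every $\cA_q$. \epf

\noindent{\bf Proof of Theorem \ref{th2}(c).} Let $q$ not be a root of unity. Then the leading exponents $m,m'$ of two commuting elements satisfy $\omega(m,m')=0$.

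The leading exponent of a central element thus lies in the kernel of $\omega$. By Proposition \ref{pW} it equals $\sum_jn_jm_{N,j}$. The $n_j$ are nonnegative integers, because the $m_{N,j}$ have disjoint supports and entries $0$ or $1$. Subtracting a multiple of $\prod_jH_{N,j}^{n_j}$ lowers the leading exponent. By induction the element is a polynomial in the $H_{N,j}$.

The leading exponents of a commutative subalgebra span an isotropic subspace. By Proposition \ref{pW} its dimension is at most
$$
N+\frac{N^2-N}2=\frac{N(N+1)}2\,.
$$
Suppose that the subalgebra contains $r$ algebraically independent elements. The polynomials of degree at most $n$ in them have $\binom{n+r}r$ distinct leading exponents. These are lattice points of size $O(n)$ in the isotropic subspace. Letting $n\to\infty$, we get $r\le N(N+1)/2$. \epf

\paragraph{Classical limit.} At $q=1$ the $H_{k,j}$ are algebraically independent functions in involution for the bracket (\ref{br}), and the $H_{N,j}$ are Casimir functions. By Proposition \ref{pS}, $\{T_\gamma,T_{\gamma'}\}$ equals $\omega(\gamma,\gamma')T_\gamma T_{\gamma'}$ plus terms of smaller weight. Choose a nondegenerate principal submatrix of $\omega$ of size $N^2-N$. The corresponding minor of the Poisson matrix has a nonzero leading term, so generic symplectic leaves have dimension exactly $N^2-N$. The $N(N-1)/2$ functions $H_{k,j}$ with $k<N$ are independent on these leaves. This confirms the count of integrals made in \cite{LOZ1}, and shows that every trigonometric relativistic top of \cite{KZ} is Liouville integrable on its generic leaves.

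\end{document}
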